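# A short proof of Usuba's theorem on $G_\delta$-covers of compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Usuba proved that an uncountable cardinal is $\omega_1$-strongly compact if and only if it bounds the Lindelöf degree, or equivalently the weak Lindelöf degree, of the $G_\delta$-topology on every compact Hausdorff space. We give a one-page proof directly from the definitions. The only background result it uses is that the ultrafilters on a set form a compact Hausdorff space.

## 1. Introduction

We work in ZFC. Filters are proper, and *$\sigma$-complete* means closed under countable intersections. Following Bagaria and Magidor [1, 2], an uncountable cardinal $\kappa$ is *$\omega_1$-strongly compact* if every $\kappa$-complete filter on any set extends to a $\sigma$-complete ultrafilter.

For a space $X$, let $X_\delta$ be $X$ with the topology that has the $G_\delta$-subsets of $X$ as a base. The inequality $L(Y)\le\kappa$ means that every open cover of $Y$ has a subcover of size at most $\kappa$. The inequality $wL(Y)\le\kappa$ means that every open cover of $Y$ has a subfamily of size at most $\kappa$ with dense union.

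Arhangel'skii asked whether $wL(X_\delta)\le 2^{\aleph_0}$ for every compact Hausdorff space $X$. Spadaro and Szeptycki [6] gave a counterexample and asked whether there is any bound. Usuba found the exact answer.

**Theorem** (Usuba [7, Theorem 1.4]). *For every uncountable cardinal $\kappa$, the following are equivalent.*

1. *$\kappa$ is $\omega_1$-strongly compact.*
2. *$L(X_\delta)\le\kappa$ for every compact Hausdorff space $X$.*
3. *$wL(X_\delta)\le\kappa$ for every compact Hausdorff space $X$.*

### The previous proof

The only earlier proof I know is Usuba's. It has four ingredients.

* Both directions use the characterization of $\omega_1$-strong compactness by fine ultrafilters on $\mathcal P_\kappa\lambda$, quoted from [1, 2].
* An elementary-submodel argument, based on an idea of Gorelic [4], bounds from below the size of certain $G_\delta$-covers of the space of fine ultrafilters.
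* The Alexandroff duplicate converts this lower bound for $L$ into one for $wL$.
* From (3), these steps yield only that $\kappa^+$ is $\omega_1$-strongly compact. To reach $\kappa$, the proof quotes the Bagaria–Magidor theorem that the least $\omega_1$-strongly compact cardinal is a limit cardinal. Usuba later strengthened that theorem, using elementary embeddings [8, §2].

### What is new

The contribution of this note is a proof of the full theorem that uses none of these four ingredients. It quotes no result about large cardinals, and it treats regular and singular $\kappa$ alike.

The main simplification is to cover the whole Stone–Čech compactification $\beta T$ of a discrete set $T$, rather than a subspace of its remainder. A dense set must contain the isolated points $T$, and the $G_\delta$-sets that dispose of the countably incomplete ultrafilters miss $T$ altogether. So there is no need to estimate how many of those sets a cover requires, or to adjoin isolated points afterwards. A suitable choice of $T$ then reduces the passage from $\kappa^+$ to $\kappa$ to a short counting argument.

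### Credit for the underlying ideas

The $\sigma$-complete ultrafilters are the points of $\beta T$ that no $G_\delta$-set separates from $T$. This is the classical description of the Hewitt realcompactification [3, Chapter 8]. Usuba uses the same separation to compute extents [7, §4], and Yuji [9, §4] relates covering properties of spaces of complete ultrafilters to filter extension.

The combinatorial fact behind Step 2 below is also known: it is Lipparini's theorem that every $(\kappa^+,\lambda^+)$-regular ultrafilter is $(\kappa,\lambda)$-regular [5]. We prove what we need in full, by the standard argument that a linear order of size $\lambda^+$ has a point with at least $\lambda$ predecessors.

## 2. The proof

For a set $T$, let $\beta T$ be the compact Hausdorff space of ultrafilters on $T$. Its basic open sets are $[A]=\{U:A\in U\}$ for $A\subseteq T$. We identify each $t\in T$ with its principal ultrafilter. Then the points of $T$ are isolated, and $[A]\cap T=A$.

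### (1) implies (2)

Let $X$ be compact, or merely Lindelöf. It suffices to consider a cover $\mathcal G$ of $X$ by $G_\delta$-sets. Suppose that $\mathcal G$ has no subcover of size at most $\kappa$. Then
$$\{Y\subseteq X:\ X\setminus Y\text{ is covered by at most $\kappa$ members of }\mathcal G\}$$
is a $\kappa$-complete filter. Extend it to a $\sigma$-complete ultrafilter $U$.

No $G\in\mathcal G$ belongs to $U$. Since $G$ is a countable intersection of open sets, some open set $O_G\supseteq G$ does not belong to $U$. Countably many of the sets $O_G$ cover $X$. By $\sigma$-completeness $X\notin U$, a contradiction. ∎

### (2) implies (3)

A subcover has dense union. ∎

### (3) implies (1)

**Lemma.** *Suppose that $wL((\beta T)_\delta)\le\kappa$. Let $\mathcal S$ be a family of subsets of $T$ such that every subfamily of size at most $\kappa$ has a common point in $T$. Then $\mathcal S$ is contained in a $\sigma$-complete ultrafilter on $T$.*

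*Proof.* Consider the following open subsets of $(\beta T)_\delta$:

* (a) the sets $[T\setminus S]$ for $S\in\mathcal S$;
* (b) all $G_\delta$-subsets of $\beta T$ that are disjoint from $T$.

A union of at most $\kappa$ of these sets misses a point of $T$, namely any common point of the sets $S$ involved. That point is isolated, so the union is not dense. Hence the sets in (a) and (b) do not cover $\beta T$. Let $U$ be an ultrafilter that lies in none of them.

By (a), $\mathcal S\subseteq U$. If $A_n\in U$ for $n<\omega$, then $\bigcap_n[A_n]$ is a $G_\delta$-set containing $U$. By (b) it meets $T$, that is, $\bigcap_nA_n\ne\emptyset$. So countably many members of $U$ always have a common point. This makes $U$ $\sigma$-complete: if $\bigcap_n A_n\notin U$, then the complement of this set and the sets $A_n$ would be countably many members of $U$ with no common point. ∎

Now assume (3), and let $F$ be a $\kappa$-complete filter on a set $Z$. Fix an infinite cardinal $\lambda\ge|F|$.

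**Step 1: obtain an ultrafilter.** Let $T$ be the set of all injective partial functions from $\lambda^+$ to $\kappa$. For $\alpha<\lambda^+$ put
$$S_\alpha=\{t\in T:\alpha\in\operatorname{dom}t\}.$$
Every subset of $\lambda^+$ of size at most $\kappa$ is the domain of some $t\in T$. So the Lemma gives a $\sigma$-complete ultrafilter $U$ on $T$ that contains every $S_\alpha$.

**Step 2: count.** For $\alpha,\gamma<\lambda^+$ put
$$E_{\alpha\gamma}=\{t\in S_\alpha\cap S_\gamma:\ t(\alpha)\le t(\gamma)\},
\qquad
P_\gamma=\{\alpha<\lambda^+:\ E_{\alpha\gamma}\in U\}.$$
Since $E_{\alpha\gamma}\cup E_{\gamma\alpha}=S_\alpha\cap S_\gamma\in U$, we always have $\alpha\in P_\gamma$ or $\gamma\in P_\alpha$.

It follows that $|P_\gamma|\ge\lambda$ for some $\gamma$. Indeed, if $|P_\alpha|<\lambda$ for all $\alpha<\lambda$, choose $\gamma\in\lambda^+\setminus\bigcup_{\alpha<\lambda}P_\alpha$. Then every $\alpha<\lambda$ belongs to $P_\gamma$.

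**Step 3: push forward.** Fix such a $\gamma$, and write $F=\{B_\alpha:\alpha\in P_\gamma\}$, with repetitions allowed. Each $t\in T$ lies in $E_{\alpha\gamma}$ for fewer than $\kappa$ indices $\alpha$. This is because $t$ is injective and $t(\gamma)$, if defined, is an ordinal below $\kappa$. As $F$ is $\kappa$-complete, we can choose
$$f(t)\in\bigcap\{B_\alpha:\ \alpha\in P_\gamma,\ t\in E_{\alpha\gamma}\},$$
where the intersection of the empty family is $Z$. This defines a map $f:T\to Z$, and
$$W=\{B\subseteq Z: f^{-1}(B)\in U\}$$
is a $\sigma$-complete ultrafilter on $Z$. For every $\alpha\in P_\gamma$ we have $f^{-1}(B_\alpha)\supseteq E_{\alpha\gamma}\in U$. Hence $F\subseteq W$, which proves (1). ∎

## 3. Remarks

The proof is complete. The following consequences of the same argument are not needed for it.

**Strictly smaller subcovers.** We also recover the sharper upper bound [7, Lemma 2.3]: *if $\kappa$ is $\omega_1$-strongly compact, then every $G_\delta$-cover of a Lindelöf space has a subcover of size less than $\kappa$.*

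To see this, note that (3) holds by the Theorem. Steps 1–3 use only that $F$ is a nonempty family of subsets of $Z$ in which fewer than $\kappa$ members always have a common point. If a $G_\delta$-cover has no subcover of size less than $\kappa$, the complements of its members form such a family. They therefore lie in a $\sigma$-complete ultrafilter, and the second paragraph of the proof of (1)⇒(2) gives a contradiction.

**The successor step becomes a corollary.** The filter in the proof of (1)⇒(2) is even $\kappa^+$-complete. So if $\kappa$ is uncountable and $\kappa^+$ is $\omega_1$-strongly compact, then (2) holds for $\kappa$, and hence $\kappa$ is $\omega_1$-strongly compact. This is the fact that the earlier proof takes from Bagaria and Magidor.

**A simple counterexample to Arhangel'skii's question.** Let $T$ have uncountable cardinality and carry no nonprincipal $\sigma$-complete ultrafilter. The Lemma holds, with the same proof, for every infinite $\kappa$. Applying it to $\mathcal S=\{T\setminus\{t\}:t\in T\}$ gives
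$$wL((\beta T)_\delta)\ge|T|.$$
By Ulam's classical theorem, every set smaller than all strongly inaccessible cardinals carries no nonprincipal $\sigma$-complete ultrafilter. Thus $\beta T$ with $|T|=(2^{\aleph_0})^+$ is already a counterexample.
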